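\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\KK{{\mathcal K}}
\def\Cl{{\rm Cl}}
\def\Pic{{\rm Pic}}
\def\Spec{{\rm Spec}\,}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Lengths of extremal rays]{On Cox rings and the ascending chain
condition for lengths of extremal rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujino and Ishitsuka conjectured that the lengths of $\Q$-factorial log
canonical Fano varieties of Picard number one and fixed dimension satisfy
the ascending chain condition, and they proved this for toric varieties.
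We prove the conjecture in every dimension for all varieties whose Cox ring
is a complete intersection and for all spherical varieties, also in the
presence of a boundary. This includes weighted complete intersections and
varieties with a torus action of complexity one. Both results come from a
lower bound for the Fano index in terms of the length and of the degrees
of generators of the Cox ring.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a normal projective variety of dimension $n\geq 2$ over $\C$.
We call $X$ a {\em Fano variety of rank one} if $X$ is $\Q$-factorial and
log canonical, has Picard number one, and $-K_X$ is ample. The
{\em length} of $X$ is the number
\[ l(X):=\min_C\,(-K_X\cdot C), \]
where $C$ runs over the irreducible curves in $X$. If $(X,\Delta)$ is a
log canonical pair and $-(K_X+\Delta)$ is ample, one defines
$l(X,\Delta)$ in the same way, with $K_X+\Delta$ in place of $K_X$. The
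cone theorem gives $l(X)\leq 2n$ \cite[Theorem 18.2]{F11}.

Shokurov asked whether lengths, like log canonical thresholds, satisfy the
ascending chain condition (ACC), i.e., form no infinite strictly
increasing sequence. Fujino and Ishitsuka \cite{FI} showed that this fails
for extremal rays of birational type. They conjectured that it holds for
the numbers $l(X)$ when $n$ is fixed \cite[Conjecture 1.3]{FI}, and they
suggested a version for pairs whose coefficients satisfy the descending
chain condition (DCC).

The question is not settled by boundedness. For instance, the toric
surfaces $\P(1,1,k)$ have length $1+2/k$, and the non-toric fourfolds
\[ \{x_1y_1+x_2y_2+x_3y_3=0\}\subset \P(1,1,1,k,k,k) \]
have length $2+2/k$. Both families are unbounded.

Fujino and Ishitsuka proved their conjecture for toric varieties with
$\Delta=0$ \cite[Theorem 1.4]{FI}. The case of surfaces is treated in a
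preprint of Mayanskiy \cite{M14}. We know of no other case in the
literature. The main result of this paper is the following.

\begin{theorem*}
Fix $n$ and a set $I\subset[0,1]$ satisfying the DCC. Consider all log
canonical pairs $(X,\Delta)$ with coefficients in $I$ and with
$-(K_X+\Delta)$ ample, where $X$ is an $n$-dimensional Fano variety of
rank one of one of the following kinds:
\begin{itemize}
\item[(a)] the Cox ring of $X$ is a complete intersection;
\item[(b)] $X$ is a well-formed weighted complete intersection;
\item[(c)] $X$ has an effective action of a torus of dimension $n-1$;
\item[(d)] $X$ is spherical.
\end{itemize}
Then the numbers $l(X,\Delta)$ satisfy the ACC.
\end{theorem*}

We impose no bound on the weights, the degrees, the codimension or the
torsion of the class group, and we do not assume quasismoothness. For
arbitrary Fano varieties of rank one the conjecture is not proved here
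(see \ref{left}).
\medskip

In Section 1 we write $X$ as the quotient of a punctured affine variety
$Y$ by a one-dimensional diagonalizable group. Degrees are normalized by
$\deg(-K_X)=1$. A vanishing theorem bounds the degrees of the equations of
$Y$. It also shows that the generators of degree less than $1/(n+1)$ have
a connected zero locus in $X$. The method is the usual Koszul argument
(see e.g. \cite{G84}), and the second statement is a relative of the
Shokurov--Koll\'ar connectedness principle.
\medskip

In Section 2 we prove the general estimate behind the theorem. Suppose
that $\C[Y]$ is generated in degrees at most $c$, and that the generators
of degree at least $1/(n+1)$ lie in at most $N$ divisor classes. If
$l(X)\geq\varepsilon$, then $X$ has an ample Cartier divisor whose degree
is bounded in terms of $n,c,N,\varepsilon$. The reason is that classes
with no small relation between them give extra torus actions on certain
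subvarieties of $Y$, and the orbits of these tori produce short curves in
$X$. Commensurability of weights is also what drives the toric proof in
\cite{FI}. Closed subgroups of a torus were used in a similar way for
toric discrepancies by Borisov \cite{Bo97}, following Lawrence.
\medskip

In Section 3 we show that, for complete intersections, the inequality
$l(X)\geq\varepsilon$ already bounds both $c$ and $N$.
\medskip

In Section 4 we check that $c=1$ and $N=n+1$ work for spherical varieties.
The theorem then follows from the ACC for Fano indices due to Hacon,
McKernan and Xu \cite{HMX}.

\section{Fano varieties as geometric quotients}

Let $X$ be an $n$-dimensional Fano variety of rank one. The {\em degree}
of a Weil divisor $D$ is the rational number defined by the numerical
equivalence $D\equiv(\deg D)(-K_X)$. Nonzero effective divisors have
positive degree. We need the following case of the vanishing theorem for
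log canonical varieties:

\begin{theorem}\cite[Vanishing Theorem I]{F14}
If $D$ is a Weil divisor with $\deg D>-1$, then $H^i(X,\OO_X(D))=0$ for
all $i>0$.
\label{van}
\end{theorem}

In particular $H^1(X,\OO_X)=0$, so $\Cl(X)\otimes\Q=\Pic(X)\otimes\Q$ is
one-dimensional. If $X'$ is a resolution of $X$, then $\Cl(X)$ is the
quotient of $\Pic(X')$ by a finitely generated subgroup. Hence
$\Pic^0(X')=0$, and $\Cl(X)$ is finitely generated of rank one.

For a subgroup $A\subset\Cl(X)$ of finite index we consider the subring
\[ R(X,A):=\bigoplus_{w\in A}\Gamma(X,\OO_X(w)) \]
of the Cox ring, and we put $Y:=\Spec R(X,A)$ and $G:=\Spec\C[A]$.
Elements of $A$ are regarded as characters of $G$. We recall some standard
facts (see \cite[Sections 1.5 and 1.6]{ADHL}). The variety $Y$ is normal,
irreducible and of dimension $n+1$. The group $G^0\cong\C^*$ contracts it
to a point $0$, and there is a geometric quotient
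\[ \pi\,:\,Y\setminus\{0\}\to X \]
by $G$, which is a principal bundle over the smooth locus of $X$. The
sheaf $\OO_X(w)$ is the component of weight $w$ of
$\pi_*\OO_{Y\setminus\{0\}}$.

Choose nonconstant homogeneous generators $z_1,\ldots,z_s$ of $R(X,A)$, so
that $Y\subset\C^s$. We write $[z_i]\in A$ for the class of $z_i$ and
$\deg z_i>0$ for its degree. A class $w\in A$ is trivial on the stabilizer
$G_v$ of a point $v\neq 0$ if and only if it is an integral combination of
the classes $[z_i]$ with $z_i(v)\neq0$. The divisors of these $z_i$ do not
contain $\pi(v)$. Therefore
\begin{equation}
\text{a class which is trivial on $G_v$ for all $v\in Y\setminus\{0\}$
is Cartier.}
\label{cartier}
\end{equation}

\begin{definition}
{\rm A generator is called {\em light} if its degree is less than
$1/(n+1)$, and {\em heavy} otherwise. We say that $X$ is {\em of type
$(c,N)$} if $A$ and the generators can be chosen so that all generators
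have degree at most $c$ and the heavy ones lie in at most $N$ classes. The
number of generators is not restricted.}
\label{type}
\end{definition}

\begin{proposition}
If $\deg z_i\leq c$ for all $i$, then the ideal of $Y\subset\C^s$ is
generated by $A$-homogeneous polynomials of degree at most $(n+2)c$.
\label{rel}
\end{proposition}

\noindent
{\em Proof.} Minimal generators of the ideal correspond to a basis of the
first Koszul homology of $R(X,A)$ with respect to $z_1,\ldots,z_s$. Let
$\deg w>(n+2)c$. The part of weight $w$ of the Koszul complex is the
complex of global sections of the sheaves
\[ \KK_p:=\bigoplus_{|J|=p}\OO_X\Big(w-\sum_{i\in J}[z_i]\Big). \]
The complex $\KK_\bullet$ is exact, because the $z_i$ have no common zero
on $Y\setminus\{0\}$. Put ${\mathcal B}_p:=\ker(\KK_p\to\KK_{p-1})$. By
\ref{van}, we have $H^p(X,\KK_{p+2})=0$ for $1\leq p\leq n$. So there are
injections
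\[ H_1(\Gamma(X,\KK_\bullet))\hookrightarrow H^1(X,{\mathcal B}_2)
\hookrightarrow\cdots\hookrightarrow H^{n+1}(X,{\mathcal B}_{n+2})=0. \]
\hfill $\Box$
\medskip

Let $y=(y_1,\ldots,y_k)$ be the light generators ($k=0$ is allowed). For
$b\in\C^k$ we put
\[ Y_b:=Y\cap\{y=b\},\qquad Z:=\pi(Y_0\setminus\{0\}). \]

\begin{proposition}
Every irreducible component of every $Y_b$ has positive dimension. The
closed subset $Z\subset X$ is nonempty and connected.
\label{light}
\end{proposition}

\noindent
{\em Proof.} If some $Y_b$ has an isolated point, then $n+1$ light
generators are algebraically independent. Let $D_0,\ldots,D_n$ be their
divisors. The Laurent monomials of class zero in these generators form a
lattice of rank $n$, and a basis $f_1,\ldots,f_n$ of this lattice is a
transcendence basis of $\C(X)$. The nonzero form
$d\log f_1\wedge\cdots\wedge d\log f_n$ has at most simple poles, and they
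lie in $D_0+\cdots+D_n$. Hence $\deg(K_X+D_0+\cdots+D_n)\geq0$, which
contradicts $\deg D_i<1/(n+1)$. This proves the first statement. Since
$0\in Y_0$, it follows that $Z\neq\emptyset$.

Now consider the Koszul complex of the light generators in weight zero:
\[ \KK'_p:=\bigoplus_{|J|=p}\OO_X\Big(-\sum_{i\in J}[y_i]\Big). \]
It is exact on $X\setminus Z$. By \ref{van}, $H^p(X,\KK'_p)=0$ for
$1\leq p\leq n$. So the hypercohomology ${\mathbb H}^0(X,\KK'_\bullet)$ is
a quotient of $H^0(X,\OO_X)=\C$. Assume that $Z$ is a disjoint union of
nonempty closed subsets $Z_1$ and $Z_2$. The Mayer--Vietoris sequence
gives
\[ {\mathbb H}^0(X,\KK'_\bullet)=
{\mathbb H}^0(X\setminus Z_1,\KK'_\bullet)\oplus
{\mathbb H}^0(X\setminus Z_2,\KK'_\bullet). \]
The section $1$ of $\KK'_0=\OO_X$ has a nonzero image in both summands,
because all functions in the image of $\KK'_1\to\OO_X$ vanish on $Z$. This
is a contradiction.
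\hfill $\Box$
\medskip

All short curves in this paper come from the next statement. The
{\em degree} of a closed subset of an affine space means the sum of the
usual degrees of its irreducible components.

\begin{proposition}
Let $\Gamma\subset Y$ be a closed subset of pure dimension one on which
some generator is a nonzero constant.

{\rm (i)} Let $\theta>0$, and assume that all generators of degree less
than $\theta$ are constant on $\Gamma$. Let $H\subset G$ be a finite
subgroup which preserves $\Gamma$ and whose general orbits in $\Gamma$
have $h$ elements. Then
\[ l(X)\leq\frac{\deg\Gamma}{\theta h}. \]

{\rm (ii)} There is a point of $X$ at which all generators that are
constant on $\Gamma$ vanish.
\label{curve}
\end{proposition}

\noindent
{\em Proof.} By the assumption, $0\notin\Gamma$ and every $G$-orbit meets
$\Gamma$ in a finite set. So $\pi$ induces a finite morphism
$\nu:\widetilde\Gamma\to X$ from the normalization of the projective
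closure of $\Gamma$. For a sufficiently divisible $m$, the divisor $-mK_X$
is Cartier, and its class equals $m_i[z_i]$ for all $i$, where
$m_i:=m/\deg z_i$. The sections $z_i^{m_i}$ generate $\OO_X(-mK_X)$. Hence
$\nu^*\OO_X(-mK_X)$ is isomorphic to the fractional ideal on
$\widetilde\Gamma$ generated by the rational functions $z_i^{m_i}$. This
ideal is trivial over $\Gamma$. Therefore
\[ \deg\nu^*(-K_X)=\sum_q\max_i\frac{-{\rm ord}_q z_i}{\deg z_i}
\leq\frac1\theta\sum_q\max_i(-{\rm ord}_q z_i)=\frac{\deg\Gamma}{\theta}, \]
where $q$ runs over the points of $\widetilde\Gamma$ at infinity. A
general point of $\nu(\widetilde\Gamma)$ has at least $h$ preimages, so
the left hand side is at least $h\,l(X)$. This proves (i).

At a point $q$ at infinity some $z_i$ has a pole. A generator which is
constant on $\Gamma$ has no pole at $q$, so it vanishes at $\nu(q)$. This
proves (ii).
\hfill $\Box$

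\section{Tori and Cartier divisors}

Our aim in this section is the following estimate:

\begin{theorem}
For all $n,c,N$ and $\varepsilon>0$ there is a constant $C$ with the
following property. Every $n$-dimensional Fano variety $X$ of rank one and
of type $(c,N)$ with $l(X)\geq\varepsilon$ has a Cartier divisor $L$ such
that $0<\deg L\leq C$.
\label{index}
\end{theorem}

We fix generators as in \ref{type}. Heavy generators exist, since
$Z\neq\emptyset$. After decreasing $N$, we may assume that they lie in
exactly $N$ classes $w_1,\ldots,w_N$. Let $x_j$ be the vector of all
generators of class $w_j$. For a point $v\in\C^s$ we put
\[ S(v):=\{j\;:\;x_j(v)\neq0\}. \]
The torus $(\C^*)^N$ acts on $\C^s$ by
\[ t\cdot(y,x_1,\ldots,x_N):=(y,t_1x_1,\ldots,t_Nx_N). \]
In general this action does not preserve $Y$.

For an integer $M\geq1$, let ${\mathcal T}_M$ be the set of subgroups of
$(\C^*)^N$ which can be defined by equations $t^u=1$ with $u\in\Z^N$ and
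$\max_j|u_j|\leq M$. This set is finite. So we can choose an integer
$e(M)$ which bounds, for all $T\in{\mathcal T}_M$, the order of $T/T^0$
and the degrees of the closures of all coordinate projections of $T$. The
orbit $Tv$ is identified, by an affine linear embedding, with the image of
$T$ in $(\C^*)^{S(v)}$. Hence
\begin{equation}
\deg\overline{Tv}\leq e(M)\qquad\text{for all }T\in{\mathcal T}_M,\;
v\in\C^s.
\label{orbit}
\end{equation}
We define
\[ M^+:=\max\{M,\lceil(n+1)e(M)/\varepsilon\rceil\}, \]
\[ M_0:=\lceil(n+1)(n+2)c\rceil,\qquad M_{i+1}:=M_i^+,\qquad
e:=\max_{0\leq i\leq N}e(M_i). \]
These numbers depend only on $n,c,N,\varepsilon$.

For a closed subgroup $H\subset G$, let $T_M(H)\in{\mathcal T}_M$ be
defined by all equations $t^u=1$ such that $\max_j|u_j|\leq M$ and
$\sum u_jw_j$ is trivial on $H$. The group $H$ acts on the heavy
coordinates through $T_M(H)$. The groups $T_M(H)$ decrease as $M$ grows,
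and their dimensions lie between $0$ and $N$. So for every $H$ there is an
$M\in\{M_0,\ldots,M_N\}$ such that
\begin{equation}
T_M(H)^0=T_{M^+}(H)^0.
\label{stable}
\end{equation}

\begin{proposition}
If $H$ fixes $b\in\C^k$ and $M\geq M_0$, then $T_M(H)$ preserves $Y_b$.
\label{torus}
\end{proposition}

\noindent
{\em Proof.} Let $f(y,x)$ be one of the equations of $Y$ given by
\ref{rel}. Heavy generators have degree at least $1/(n+1)$. So the
multidegree $u$ of any monomial of $f$ with respect to $x_1,\ldots,x_N$
satisfies $0\leq u_j\leq M_0$. The class of a monomial in $y$ which does
not vanish at $b$ is trivial on $H$. Hence, if $u$ and $u'$ are the
multidegrees of two monomials of $f(b,x)$, then $\sum(u_j-u'_j)w_j$ is
trivial on $H$. This means that $t^u=t^{u'}$ on $T_M(H)$. Thus $f(b,x)$ is
semi-invariant under $T_M(H)$.
\hfill $\Box$
\medskip

First we find a class which is Cartier along $Z$. Let $S$ be the union of
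the sets $S(v)$ over all $v\in Y_0$.

\begin{proposition}
There is a class $\lambda\in A$ with $0<\deg\lambda\leq(e!)^Nc$ such that
$\lambda\in\Z w_j$ for all $j\in S$.
\label{onZ}
\end{proposition}

\noindent
{\em Proof.} For $i\neq j$, the group of all $(a,a')\in\Z^2$ with
$aw_i=a'w_j$ is generated by a pair of positive integers
$(a_{ij},a_{ji})$. Here $a_{ij}$ is the order of $w_i$ modulo $\Z w_j$.

Choose $M$ as in (\ref{stable}) for $H=G$, and put $T:=T_M(G)$. By
\ref{torus}, $T$ acts on $Y_0$. We claim that all its orbits in
$Y_0\setminus\{0\}$ are one-dimensional.

Assume that there is an orbit of dimension at least $2$. The group $G^0$
acts on $Y_0$ through $T^0$. So the closure of a $T^0$-orbit is an affine
toric variety containing the fixed point $0$, and it contains orbits of
all smaller dimensions. Hence there is a point $v\in Y_0$ with
$\dim Tv=2$. For $j\in S(v)$ we put
\[ \Gamma_j:=\overline{\{tv\;:\;t\in T,\;t_j=1\}}\subset Y_0. \]
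The character $t_j$ is nontrivial on $T^0$, so $\Gamma_j$ has pure
dimension one. By (\ref{orbit}), $\deg\Gamma_j\leq e(M)$. The vector $x_j$
is constant and nonzero on $\Gamma_j$. The finite group
$\ker w_j\subset G$ preserves $\Gamma_j$, and its general orbits have
\[ h_j:=\Big[\sum_{i\in S(v)}\Z w_i\;:\;\Z w_j\Big] \]
elements. By \ref{curve}(i) with $\theta=1/(n+1)$, we obtain
$h_j\leq M^+$. Thus $a_{ij}\leq M^+$ for all distinct $i,j\in S(v)$, and
the equations $t_i^{a_{ij}}=t_j^{a_{ji}}$ hold on $T_{M^+}(G)$. So the
orbit of $v$ under $T_{M^+}(G)$ is one-dimensional. This contradicts
(\ref{stable}) and proves the claim.

Now let $v\in Y_0$, and let $i,j\in S(v)$ be distinct. By the claim, the
projection of $T$ to the coordinates $t_i,t_j$ is a curve. Its degree is
at most $e$. It contains the image of $G$, which is the curve
$t_i^{a_{ij}}=t_j^{a_{ji}}$ of degree $\max(a_{ij},a_{ji})$. Therefore
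$a_{ij}\leq e$, and
\begin{equation}
e!\,w_i\in\Z w_j.
\label{edge}
\end{equation}

Join two indices $i,j\in S$ by an edge if both lie in $S(v)$ for some
$v\in Y_0$. A partition of $S$ into two nonempty parts with no edge
between them would split $Z$ into two disjoint nonempty closed subsets. By
\ref{light}, the graph is therefore nonempty and connected. Fix $i\in S$
and put $\lambda:=(e!)^Nw_i$. Applying (\ref{edge}) along a path from $i$
to $j$, we get $\lambda\in\Z w_j$ for every $j\in S$.
\hfill $\Box$
\medskip

It remains to control the stabilizers of the points outside $Z$.

\begin{proposition}
For every $v\in Y\setminus Y_0$ there is an index $j\in S$ such that
$e!\,w_j$ is trivial on $G_v$.
\label{offZ}
\end{proposition}

\noindent
{\em Proof.} The finite group $G_v$ fixes $b:=y(v)\neq0$. Choose $M$ as in
(\ref{stable}) for $H=G_v$, and put $T:=T_M(G_v)$. By \ref{torus}, $T$
acts on $Y_b$. It fixes $v$, because $w_j$ is trivial on $G_v$ for
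$j\in S(v)$. Let $F$ be an irreducible component of $Y_b$ containing $v$.
We claim that $T^0$ acts trivially on $F$.

If it does not, then the general fibre of $F\to F/\!\!/T^0$ has positive
dimension, and hence so does the fibre through $v$. The only closed orbit
in this fibre is $\{v\}$. The closure of any other orbit in it is an
affine toric variety with the fixed point $v$, so it contains a
one-dimensional orbit $T^0v'$. The curve
$\Gamma:=\overline{Tv'}\subset Y_b$ is preserved by $G_v$ and has degree
at most $e(M)$. The general $G_v$-orbits in $\Gamma$ have $h$ elements,
where $h$ is the order of the image of $G_v$ in $(\C^*)^{S(v')}$. By
\ref{curve}(i), $h\leq M^+$. So the equations $t_j^h=1$ for $j\in S(v')$
hold on $T_{M^+}(G_v)$, and the identity component of this group fixes
$v'$. This contradicts (\ref{stable}) and proves the claim.

By \ref{light}, $F$ contains a closed irreducible curve. Apply
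\ref{curve}(ii) to this curve. The resulting point of $X$ lies in $Z$. Let
$x_j$ be nonzero at this point. Then $j\in S$, and $x_j$ is not constant
on the curve. In particular, $x_j$ does not vanish identically on $F$. By
the claim, $t_j=1$ on $T^0$. Since $|T/T^0|\leq e$, we have $t_j^{e!}=1$
on $T$. Hence $e!\,w_j$ is trivial on $G_v$.
\hfill $\Box$
\medskip

\noindent
{\em Proof of Theorem \ref{index}.} Let $\lambda$ be as in \ref{onZ}. If
$v\in Y_0\setminus\{0\}$ and $j\in S(v)$, then $w_j$ is trivial on $G_v$,
and hence so is $\lambda$. If $v\in Y\setminus Y_0$, then $e!\,\lambda$ is
trivial on $G_v$ by \ref{offZ}. By (\ref{cartier}), the class
$e!\,\lambda$ is Cartier. So we can take $C:=(e!)^{N+1}c$.
\hfill $\Box$

\section{Complete intersections}

Let $X$ be an $n$-dimensional Fano variety of rank one such that $R(X,A)$
is a complete intersection for some subgroup $A\subset\Cl(X)$ of finite
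index. A minimal system of homogeneous generators gives a presentation
\[ R(X,A)=\C[z_1,\ldots,z_s]/(f_1,\ldots,f_r),\qquad s-r=n+1, \]
in which the homogeneous polynomials $f_j$ have no constant or linear
terms. We put $d_i:=\deg z_i$ and $e_j:=\deg f_j$, and we order these
numbers so that $d_1\geq\cdots\geq d_s$ and $e_1\geq\cdots\geq e_r$.

\begin{proposition}
One has $s\leq 2n+2$ and $\sum d_i-\sum e_j=1$.
\label{adj}
\end{proposition}

\noindent
{\em Proof.} Let $w\in A$ be an ample Cartier class. The affine cone over
$(X,w)$ is log canonical \cite[Lemma 3.1]{K13}. It is the quotient of $Y$
by the finite group $\ker w$, which acts freely in codimension one. So $Y$
is log canonical \cite[Proposition 5.20]{KM98}. By inversion of adjunction
for local complete intersections \cite{EM04}, the pair $(\C^s,r\cdot Y)$
is log canonical at the origin. The exceptional divisor of the blow up of
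the origin has log discrepancy at most $s-2r$ with respect to this pair.
Hence $2r\leq s$, i.e., $s\leq2n+2$.

The residue of $dz_1\wedge\cdots\wedge dz_s/(f_1\cdots f_r)$ is a nowhere
vanishing form of top degree on the smooth locus of $Y$. It is
semi-invariant of weight $\kappa:=\sum[z_i]-\sum[f_j]$. Contracting it
with the vector field of the $G^0$-action, we obtain a nowhere vanishing
section of $\OO_X(K_X+\kappa)$ on the smooth locus of $X$. Thus
$\deg\kappa=1$.
\hfill $\Box$

\begin{theorem}
For all $n$ and $\varepsilon>0$ there is a constant $c$ such that every
$X$ as above with $l(X)\geq\varepsilon$ is of type $(c,2n+2)$.
\label{ci}
\end{theorem}

\noindent
{\em Proof.} By \ref{adj}, we only have to bound $d_1$. Assume that there
is a sequence of such varieties with $d_1\to\infty$. We have
$e_j\leq sd_1$. After passing to a subsequence, we may assume that $s$ is
constant and that the limits
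\[ \bar d_i:=\lim d_i/d_1,\qquad \bar e_j:=\lim e_j/d_1 \]
exist. By \ref{adj}, $\sum\bar d_i=\sum\bar e_j$. Let $m$ be the largest
index with $\bar d_m>0$. Then $d_m\to\infty$, and the ordinary degrees of
the $f_j$ in the variables $z_1,\ldots,z_m$ are bounded. All statements
below refer to sufficiently late members of the sequence.

We have $m<s$. Otherwise the $n$-dimensional set $Y\cap\{z_s=1\}$ has
bounded degree, by B\'ezout's inequality. General hyperplanes cut out in
it a curve of bounded degree. Then \ref{curve}(i) with $\theta=d_m$ and
$H=\{1\}$ gives $l(X)\to0$.

Next we show that
\begin{equation}
p\leq r\quad\text{and}\quad e_p>d_p\qquad\text{for all }p\leq m.
\label{ineq}
\end{equation}
Since there are no linear terms, an equation of degree at most $d_p$
involves none of $z_1,\ldots,z_p$. So if (\ref{ineq}) fails for some $p$,
then at most $p-1$ equations involve these variables. Take a point of $Y$
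with $z_s\neq0$, and fix the values of $z_{p+1},\ldots,z_s$ at this point.
The resulting closed subset of $Y$ is nonempty and is defined in $\C^p$ by
at most $p-1$ equations of bounded degree. So it contains a curve of
bounded degree. Now \ref{curve}(i) with $\theta=d_p$ contradicts
$l(X)\geq\varepsilon$. This proves (\ref{ineq}).

Together with $\sum\bar d_i=\sum\bar e_j$, the inequalities (\ref{ineq})
imply that $\bar e_j=\bar d_j$ for all $j\leq r$. In particular,
$\bar e_1=1$. We show that $Y$ contains a line
\[ \Gamma=\{(t,b)\;:\;t\in\C\},\qquad b\in\C^{s-1}\setminus\{0\}. \]

{\sc Case 1}: $\bar d_2=1$. Then $e_j<2d_2$ for all $j$. So no equation
contains a monomial in $z_1,z_2$ alone, and we can take
$b=(1,0,\ldots,0)$.

{\sc Case 2}: $\bar d_2<1$. Then $e_j<d_1$ for $j\geq2$, so
$f_2,\ldots,f_r$ do not involve $z_1$. Since $e_1<2d_1$, we have
$f_1=z_1g+g'$, where $g,g'\in\C[z_2,\ldots,z_s]$ vanish at the origin. The
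$r+1$ equations
\[ g=g'=f_2=\cdots=f_r=0 \]
define a subset of $\C^{s-1}$ which contains the origin. Its dimension is
at least $s-r-2=n-1\geq1$. We take for $b$ any nonzero point of this
subset.

In both cases, \ref{curve}(i) gives $l(X)\leq1/d_1\to0$. This
contradiction proves the theorem.
\hfill $\Box$

\section{Lengths and spherical varieties}

A normal variety with an action of a connected reductive group is
{\em spherical} if a Borel subgroup $B$ has an open orbit. For these
varieties the required bounds follow from results of Brion.

\begin{proposition}
An $n$-dimensional spherical Fano variety of rank one is of type
$(1,n+1)$.
\label{sph}
\end{proposition}

\noindent
{\em Proof.} Let $D_1,\ldots,D_m$ be the $B$-invariant prime divisors.
They generate $\Cl(X)$, and the relations between them are the divisors of
the $B$-semi-invariant rational functions. These form a lattice of rank at
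most $n$. Since $\Cl(X)$ has rank one, we get $m\leq n+1$.

The Cox ring of $X$ is generated by the spaces $\Gamma(X,\OO_X(D_i))$ (see
\cite{B07} and \cite[Section 4.5.4]{ADHL}). Indeed, every homogeneous
component is spanned by translates of $B$-semi-invariant sections, and the
divisor of such a section is a nonnegative combination of the $D_i$.
Finally, one has $-K_X\sim\sum a_iD_i$ with integers $a_i\geq1$
\cite[Section 4]{B97}. Hence $\deg D_i\leq1$ for all $i$.
\hfill $\Box$
\medskip

The {\em Fano index} of a projective pair $(X,\Delta)$ with
$-(K_X+\Delta)$ ample is the largest real number $\rho$ such that
$-(K_X+\Delta)\sim_\R\rho L$ for a Cartier divisor $L$.

\begin{theorem}\cite[Corollary 1.10]{HMX}
Fix $n$ and a set $I\subset[0,1]$ satisfying the DCC. Let
${\mathcal R}(n,I)$ be the set of Fano indices of the $n$-dimensional
projective log canonical pairs $(X,\Delta)$ with coefficients in $I$ and
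with $-(K_X+\Delta)$ ample. Then ${\mathcal R}(n,I)$ satisfies the ACC.
\label{hmx}
\end{theorem}

\begin{theorem}
Fix $n,c,N$ and a set $I\subset[0,1]$ satisfying the DCC. Consider all log
canonical pairs $(X,\Delta)$ with coefficients in $I$ and with
$-(K_X+\Delta)$ ample, where $X$ is an $n$-dimensional Fano variety of
rank one and of type $(c,N)$. Then the numbers $l(X,\Delta)$ satisfy the
ACC.
\label{acc}
\end{theorem}

\noindent
{\em Proof.} An increasing sequence of lengths is bounded below by its
first term. So it is enough to consider pairs with
$l(X,\Delta)\geq\varepsilon$ for a fixed $\varepsilon>0$. Since $\Delta$
is nef, we have $l(X)\geq\varepsilon$.

Let $L_0$ be an ample generator of $\Pic(X)$ modulo torsion, and let $\mu$
be the minimum of the positive integers $L_0\cdot C'$ over all curves
$C'\subset X$. By \ref{index}, $\deg L_0\leq C$. Therefore
\[ \mu=(\deg L_0)\,l(X)\leq 2nC. \]
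On the other hand, $l(X,\Delta)=\mu\rho$, where $\rho$ is the Fano index
of $(X,\Delta)$. So $l(X,\Delta)$ belongs to the finite union
\[ \bigcup_{1\leq\mu\leq2nC}\mu\,{\mathcal R}(n,I), \]
which satisfies the ACC by \ref{hmx}.
\hfill $\Box$

\begin{corollary}
The theorem stated in the introduction holds. In particular, the
conjecture of Fujino and Ishitsuka is true for the varieties of kinds
{\rm (a)--(d)}.
\label{main}
\end{corollary}

\noindent
{\em Proof.} As above, we may assume that $l(X)\geq\varepsilon$. In cases
(a)--(c) one of the rings $R(X,A)$ is a complete intersection. In case (a)
we take $A=\Cl(X)$. In case (b) we take the subgroup generated by
$\OO_X(1)$, and $R(X,A)$ is the homogeneous coordinate ring. In case (c)
the Cox ring is a complete intersection of trinomials, by a theorem of
Hausen and S\"u\ss\ \cite[Theorem 1.3]{HS10}, which applies because
$\Cl(X)$ is finitely generated. By \ref{ci} and \ref{sph}, there is a
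constant $c$, depending only on $n$ and $\varepsilon$, such that $X$ is of
type $(c,2n+2)$ in all four cases. It remains to apply \ref{acc}.
\hfill $\Box$

\begin{remark}
{\rm We do not know whether the inequality $l(X)\geq\varepsilon$ bounds
the type of an arbitrary Fano variety of rank one. By \ref{acc}, this
would imply the full conjecture. In any sequence of varieties of fixed
dimension with strictly increasing lengths, either the degrees of the
generators of the Cox rings or the numbers of classes of heavy generators
must be unbounded.}
\label{left}
\end{remark}

\end{document}
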